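\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
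\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dg}{\mathsf{dg}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Integral noncommutative motives of Azumaya algebras]{Integral noncommutative motives of Azumaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-compact quasi-separated scheme of Krull dimension $d$ over a commutative ring, and $A$ a sheaf of Azumaya algebras of degree $n$ over $X$. Tabuada and Van den Bergh proved that the canonical morphism between the noncommutative motives of $X$ and $A$ becomes invertible once $n$ is inverted. We determine the optimal denominator of its inverse. For $d\geq 1$ it is $n^{d+1}$, unless $d$ is even and $n\equiv 2 \pmod 4$, in which case it is $2n^{d+1}$. For no $n$ and $d$ can this number be lowered, even if one replaces the canonical morphism by any other. The best previous bound, for the kernel and cokernel on $K$-groups and under additional assumptions, was $n^{2d+2}$. We also determine, up to a factor depending only on $n$, the denominator needed when direct sums are allowed, and we prove the converse of the theorem of Tabuada and Van den Bergh for all separated $X$.
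\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Azumaya algebras}
A sheaf $A$ of algebras over a scheme $X$ is {\em Azumaya of degree $n$} if it is \'etale-locally isomorphic to $M_n(\cO_X)$; its rank is then $n^2$. On a quasi-compact scheme the degree of an Azumaya algebra is constant on each of finitely many open and closed pieces, so nothing is lost by assuming it constant. The {\em index} $\ind(A)$ is the greatest common divisor of the degrees of the Azumaya algebras in the Brauer class of $A$. It divides $n$, but need not itself occur as a degree \cite{AW}.

\subsection*{Noncommutative motives}
Fix a commutative ring $k$. Tabuada's additive category $\Hmo_0(k)$ of {\em noncommutative motives} \cite{Additive} has one object $U(\cA)$ for each small dg category $\cA$ over $k$. The morphisms from $U(\cA)$ to $U(\cB)$ form the group $K_0\,\rep(\cA,\cB)$, where $\rep(\cA,\cB)$ is the derived category of those bimodules which send every object of $\cA$ to a compact $\cB$-module. Tensoring these groups with a commutative ring $R$ gives the category $\Hmo_0(k)_R$. The {\em additive invariants} are the composites of $U$ with additive functors. They include algebraic $K$-theory, Hochschild and cyclic homology, and their topological versions.

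For a quasi-compact quasi-separated $k$-scheme $X$, we write $U(X)$ and $U(A)$ for the motives of the dg categories of perfect complexes over $\cO_X$ and over $A$. Extension of scalars induces a morphism
$$\iota_A: U(X)\too U(A)\,.$$

\subsection*{Motivation}
The main theorem of Tabuada and Van den Bergh \cite[Thm.~2.1]{TV} states that $\iota_A$ is invertible in $\Hmo_0(k)_R$ whenever $1/n\in R$. It gives no bound at the primes dividing $n$, where $X$ and $A$ may really differ. Let us call a morphism $f$ in an additive category an {\em $N$-isogeny} if there is a morphism $g$ such that $gf=N\cdot\id$ and $fg=N\cdot\id$. This article answers the following question: {\it in terms of $n$ and of the dimension of $X$, what is the least $N$ for which $U(X)$ and $U(A)$ are always $N$-isogenous?}

\section{Statement of results}

Given integers $n\geq 1$ and $d\geq 0$, let
$$
N(n,d):=\begin{cases}
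n^2 & \text{if } d=0,\\
2n^{d+1} & \text{if $d\geq 2$ is even and } n\equiv 2 \pmod 4,\\
n^{d+1} & \text{otherwise.}
\end{cases}
$$

\begin{theorem}\label{thm:main}
Let $X$ be a quasi-compact quasi-separated $k$-scheme of Krull dimension $\leq d$, and $A$ a sheaf of Azumaya algebras of degree $n$ over $X$. Then:
\begin{itemize}
\item[(i)] the morphism $\iota_A$ is an $N(n,d)$-isogeny in $\Hmo_0(k)$;
\item[(ii)] there is an $N(\ind(A),d)$-isogeny $U(X)\to U(A)$ in $\Hmo_0(k)$.
\end{itemize}
\end{theorem}

No noetherian, regularity or ampleness assumption is made. In fact, it is enough that $A$ be pulled back from a scheme of dimension $\leq d$. This is always so for some $d$, and hence one recovers \cite[Thm.~2.1]{TV} in full; see Remark~\ref{rk:approx}.

The integer $N(n,d)$ is the best possible for every $n$ and $d$. This holds not only for $\iota_A$, but for all morphisms between the two motives.

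\begin{theorem}[Optimality]\label{thm:optimal}
For every $n\geq 1$ and $d\geq 0$, there are a regular domain $k$ of dimension $d$ and an Azumaya algebra $A$ of degree and index $n$ over $X=\Spec(k)$ with the following property. If $f:U(X)\to U(A)$ and $g:U(A)\to U(X)$ are morphisms in $\Hmo_0(k)$ with $gf=N\cdot \id$, then $N(n,d)$ divides $N$.
\end{theorem}

The ring $k$ that we construct is smooth over a field which is not algebraically closed. For smooth varieties over an algebraically closed field, the two exceptional cases disappear.

\begin{proposition}\label{prop:closed}
If $X$ is a smooth quasi-projective variety of dimension $d$ over an algebraically closed field, then $\iota_A$ is an $n^{d+1}$-isogeny.
\end{proposition}

This too is optimal; see Remark~\ref{rk:Pd}. If one may factor through several copies of a motive, the answer changes: its rate of growth in $d$ depends only on the prime divisors of $n$. Let
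$$M(n,d):=\prod_{p\mid n}p^{\lceil (d+1)/(p-1)\rceil}\,.$$

\begin{theorem}\label{thm:stable}
For every $n$ there is an integer $c_n\geq1$ with the following property. Let $X, A$ be as in Theorem~\ref{thm:main}, with $X$ noetherian, and let $N=c_nM(n,d)$. Then $N\cdot\id_{U(X)}$ factors through a finite direct sum of copies of $U(A)$, and $N\cdot\id_{U(A)}$ factors through a finite direct sum of copies of $U(X)$.

Conversely, in the example constructed for Theorem~\ref{thm:optimal}, $N\cdot \id_{U(X)}$ admits such a factorization only if $M(n,d)$ divides $N$.
\end{theorem}

Next, consider the assumption $1/n\in R$. In \cite{TV}, central simple algebras are used to show that it cannot be dropped. We prove that it is necessary in every separated example.

\begin{theorem}[Converse]\label{thm:converse}
Let $X$ be a non-empty quasi-compact separated $k$-scheme, $A$ a sheaf of Azumaya algebras of degree $n$ over $X$, and $R$ a commutative ring. Then $\iota_A$ is invertible in $\Hmo_0(k)_R$ if and only if $1/n\in R$.
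\end{theorem}

We do not determine the best constant $c_n$ in Theorem~\ref{thm:stable}, and we do not know whether Theorem~\ref{thm:converse} holds for non-separated schemes.

Theorem~\ref{thm:main} is deduced from the following divisibility result in twisted $K$-theory, whose notation is recalled in \S\ref{sec:twisted}.

\begin{theorem}\label{thm:K}
Let $X$ be a quasi-compact quasi-separated scheme of Krull dimension $\leq d$, equipped with a $\bbG_m$-gerbe. Let $u=[V]-[W]\in K^{(1)}(X)$ be a difference of twisted bundles, and assume that $u$ has rank $n\geq 1$. Then there exists $v\in K^{(-1)}(X)$ such that $uv=N(n,d)$ in $K_0(X)$.
\end{theorem}

Earlier arguments compose $\iota_A$ with restriction of scalars, that is, they multiply $u$ by its dual $\bar u$. The class $n^2-u\bar u$ lives in codimension two, and this settles the case of odd $d$. For even $d$ we need a new relation in codimension three. We obtain it from a transfer along a Severi--Brauer scheme, first over smooth $\bbZ$-schemes and then in general.

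\section{Applications}

\subsection*{Additive invariants}
Additive functors preserve $N$-isogenies, so Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:main}
Let $X,A$ be as in Theorem~\ref{thm:main}, and $E$ an additive invariant with values in an abelian category. Then the kernel and the cokernel of $E(X)\to E(A)$ are annihilated by $N(n,d)$.
\end{corollary}

This applies to connective and nonconnective $K$-groups and to $HH_*$, $HC_*$, $HP_*$, $THH_*$ and $TC_*$. When $X$ is noetherian, the same bound holds for $G_*(X)\to G_*(A)$, because the classes $u$ and $v$ of Theorem~\ref{thm:K} act on twisted $G$-theory.

Bounds of this kind were previously known for $K$- and $G$-theory. Hazrat and Hoobler \cite{HH} obtained $n^{2d+2}$ for the $K$-theory of a noetherian scheme with an ample line bundle. For the $G$-theory of an arbitrary noetherian scheme they obtained $n^{2d(d+1)+2}$ for the kernel and $n^{4d+2}$ for the cokernel; see the summary in \cite[\S1]{Antieau}. Antieau \cite[Thm.~1.1]{Antieau} lowered both to $n^{2d+2}$ for schemes of finite type over a field.

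\begin{remark}\label{rk:Pd}
The exponent $n^{d+1}$ already occurs in $K$-groups. Take $X=\bbP^d_\bbC$ and $A=\End(\cO(1)\oplus\cO^{n-1})$. After Morita equivalence, $K_i(X)\to K_i(A)$ is multiplication by $n+s$ on $K_i(\bbC)\otimes\bbZ[s]/(s^{d+1})$, where $s=[\cO(1)]-1$. The cokernel for $i=0$ is $\bbZ/n^{d+1}$, and the kernel for $i=1$ is $\mathrm{Tor}(\bbC^\times,\bbZ/n^{d+1})\simeq\bbZ/n^{d+1}$.
\end{remark}

For torsion subgroups, Theorem~\ref{thm:stable} gives the following comparison.

\begin{corollary}
Let $X,A$ be as in Theorem~\ref{thm:main}, with $X$ noetherian, and let $E$ take values in abelian groups. If an integer $m$ annihilates the torsion subgroup of one of $E(X)$ and $E(A)$, then $m\,c_nM(n,d)$ annihilates that of the other.
\end{corollary}

\subsection*{Differential operators in positive characteristic}
Let $X$ be a smooth quasi-projective variety of dimension $e$ over an algebraically closed field of characteristic $p>0$. Its crystalline differential operators form an Azumaya algebra $\cD_X$ of degree $p^e$ over $T^*X^{(1)}$ \cite[Thm.~2.2.3]{BMR}. By Proposition~\ref{prop:closed}, the morphism $U(T^*X^{(1)})\to U(\cD_X)$ is a $p^{e(2e+1)}$-isogeny.

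\subsection*{Cubic fourfolds containing a plane}
Let $X$ be a general complex cubic fourfold containing a plane. Kuznetsov's semi-orthogonal decomposition \cite{Kuznetsov} gives $U(X)\simeq U(B)\oplus U(\bbC)^{\oplus 3}$, with $B$ an Azumaya algebra of degree $2$ over a K3 surface $S$. By Proposition~\ref{prop:closed}, there is an $8$-isogeny $U(S)\oplus U(\bbC)^{\oplus3}\to U(X)$.

\subsection*{Notations}
From now on all schemes are quasi-compact and quasi-separated, and $K_0$ is the Grothendieck group of perfect complexes. The $p$-adic valuation $v_p$ on $\overline{\bbQ}_p$ is normalized by $v_p(p)=1$.

\section{Background on twisted sheaves}\label{sec:twisted}

\subsection*{Twisted Grothendieck groups}
Let $\cG\to X$ be a $\bbG_m$-gerbe; see \cite{Lieblich}. We write $K^{(i)}(X)$ for the Grothendieck group of perfect complexes of weight $i$ on $\cG$. Under the tensor product, $K^{(*)}(X)=\bigoplus_{i\in\bbZ}K^{(i)}(X)$ is a commutative graded ring with $K^{(0)}(X)=K_0(X)$. A {\em twisted bundle} is a vector bundle on $\cG$ of weight $1$ and constant rank. Schemes over $X$ are given the pulled-back gerbe.

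When an Azumaya algebra $A$ of degree $n$ is given, $\cG$ will be its gerbe of splittings. It carries a twisted bundle $\cE$ of rank $n$ with $A=\End(\cE)$. The functor $-\otimes_A\cE$ identifies $\perf(A)$ with the perfect complexes of weight $1$. Similarly, $\perf(A^{\mathrm{op}})$ corresponds to weight $-1$. The Azumaya algebras in the class of $A$ are the endomorphism algebras of the non-zero twisted bundles.

\begin{lemma}\label{lem:action}
Elements $u\in K^{(1)}(X)$ and $v\in K^{(-1)}(X)$ define morphisms $f_u:U(X)\to U(A)$ and $g_v:U(A)\to U(X)$. Both composites are given by the action of $uv\in K_0(X)$, and $f_{[\cE]}=\iota_A$. If $X=\Spec(k)$, then all morphisms between $U(X)$ and $U(A)$ arise in this way, and the endomorphism ring of $U(X)$ is $K_0(X)$.
\end{lemma}

\begin{proof}
Tensoring with a perfect complex of weight $j$ is a dg functor from weight $i$ to weight $i+j$. Its class in $\Hmo_0(k)$ is additive on distinguished triangles, and composition corresponds to tensor product. This is the construction of \cite{TV}, written in terms of twisted sheaves. When $X=\Spec(k)$, we have $\rep(k,k)=\perf(k)$ and $\rep(k,A)=\perf(A)$. We also have $\rep(A,k)=\perf(A^{\mathrm{op}})$, since a complex of modules over an Azumaya algebra is perfect if and only if it is perfect over the center.
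\end{proof}

\subsection*{Symmetric Laurent polynomials}
Fix $a\geq 1$ and $b\geq 0$. Let
$$\Lambda=\bbZ[t_1^{\pm1},\ldots,t_{a+b}^{\pm1}]=\bigoplus_{i\in\bbZ}\Lambda_i\,,$$
graded by total degree. The group $\Sigma=S_a\times S_b$ permutes the first $a$ and the last $b$ variables. The ring $\Lambda^\Sigma$ is the polynomial ring on the elementary symmetric functions of the two sets of variables, with the top ones inverted. Given twisted bundles $V,W$ of ranks $a,b$, send these generators to the exterior powers of $V$ and $W$. This defines a homomorphism of graded rings, compatible with pull-backs,
\begin{equation}\label{eq:eval}
\Lambda^\Sigma\too K^{(*)}(X)\,,\qquad z\mapsto z_X\,.
\end{equation}
Let $I\subset\Lambda$ be the ideal generated by the $t_i-1$. Since $\Lambda/I^r$ is torsion-free, an element belongs to $I^r$ if and only if the substitution $t_i=e^{\xi_i}$ turns it into a power series of order $\geq r$.

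\section{The Postnikov filtration}

Nonconnective $K$-theory $\bbK$ is a Zariski sheaf of commutative ring spectra \cite[\S8]{TT}. We form its truncations as a sheaf, and write $\cK_q$ for its homotopy sheaves. Note that $K_0(X)=\pi_0\Gamma(X,\tau_{\geq0}\bbK)$. For $j\geq0$, put
$$\bbH_j(X):=\Gamma(X,\tau_{<j}\tau_{\geq0}\bbK)\,,\qquad F^jK_0(X):=\ker\big(K_0(X)\to\pi_0\bbH_j(X)\big)\,.$$
Equivalently, $F^jK_0(X)$ is the image of $\pi_0\Gamma(X,\tau_{\geq j}\bbK)$. In the noetherian case this is the Brown filtration studied in \cite{GS}. The first step $F^1$ consists of the classes which are Zariski-locally zero.

\begin{lemma}\label{lem:filtration}
We have $F^i\cdot F^j\subset F^{i+j}$. If $\dim X\leq d$, then $F^{d+1}K_0(X)=0$.
\end{lemma}

\begin{proof}
The sheaf $\tau_{\geq i}\bbK\otimes\tau_{\geq j}\bbK$ is $(i+j)$-connective, so its multiplication map to $\bbK$ lifts to $\tau_{\geq i+j}\bbK$. By \cite[Thm.~3.12]{CM}, a spectral space of Krull dimension $\leq d$ has homotopy dimension $\leq d$. Hence $\pi_0\Gamma(X,\tau_{\geq d+1}\bbK)=0$.
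\end{proof}

\begin{definition}
An element $z\in\Lambda_0^\Sigma$ is {\em $j$-small} if, for every smooth quasi-projective $\bbZ$-scheme $S$ equipped with a $\bbG_m$-gerbe and with twisted bundles of ranks $a,b$, the class $z_S$ restricts to zero outside a closed subset of codimension $\geq j$.
\end{definition}

The $j$-small elements form a subgroup. The next result passes from smooth schemes to arbitrary ones. It uses Totaro's approximations to classifying spaces \cite{Totaro}.

\begin{proposition}\label{prop:universal}
If $j\leq3$ and $z\in\Lambda_0^\Sigma$ is $j$-small, then $z_X\in F^jK_0(X)$ for all $X,V,W$.
\end{proposition}

\begin{proof}
Write $\bbH=\bbH_j$. We first show that, on smooth $\bbZ$-schemes, $\bbH$ inverts:
\begin{itemize}
\item[(a)] the open immersions whose complement has codimension $\geq j$;
\item[(b)] the projections of vector bundles.
\end{itemize}
It suffices to prove this for $R\Gamma(-,\cK_q)$ with $0\leq q<j$. On a smooth $\bbZ$-scheme $S$, this cohomology is computed by the Gersten complex $C(S,q)$. For $q\leq 1$ this follows from regularity. For $q=2$ it is the combination of \cite{GL} and \cite{DS}; see also \cite{Bloch}. The complex $C(S,q)$ involves only points of codimension $\leq q$, whence (a). The exact sequence
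$$0\too\bigoplus_pC(S_{\bbF_p},q-1)[-1]\too C(S,q)\too C(S_\bbQ,q)\too0$$
is compatible with flat pull-backs. It reduces (b) to homotopy invariance over a field \cite[Prop.~8.6]{Rost}.

Now let $G=(\GL_a\times\GL_b)/\bbG_m$ over $\bbZ$. The gerbe $B(\GL_a\times\GL_b)\to BG$ carries two tautological twisted bundles, and $(\cG,V,W)$ is their pull-back along a morphism $X\to BG$. Regard $BG$ as a Zariski sheaf of groupoids on a sufficiently large small category of schemes, and put $\bbH(BG)=\lim_{T\to BG}\bbH(T)$. Each monomial of degree zero in the generators of $\Lambda^\Sigma$ defines a vector bundle on $BG$. Hence $z$ defines an element $z_{BG}\in\pi_0\bbH(BG)$, whose pull-back to $X$ is the image of $z_X$. It is enough to show that $z_{BG}=0$.

Choose a closed embedding $G\subset\GL_m$. Let $\Omega$ be the scheme of $m\times(m+2)$ matrices of rank $m$, and $S=\Omega/G$. Since $G$ is reductive, $\GL_m/G$ is a smooth affine $\bbZ$-scheme \cite[\S9]{Alper}. Thus $S$ is smooth and affine over the Grassmannian $\Omega/\GL_m$, and so it is smooth and quasi-projective over $\bbZ$.

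Given a scheme $T\to BG$, the fiber product $T\times_{BG}S$ parametrizes the surjections from $\cO_T^{m+2}$ onto a vector bundle of rank $m$. It has sections Zariski-locally on $T$. Moreover, it is the complement, in a vector bundle over $T$, of a closed subset of fiberwise codimension $3$. The first property gives $\bbH(BG)\simeq\mathrm{Tot}\,\bbH(S_\bullet)$, where $S_\bullet$ is the \v Cech nerve of $S\to BG$. By the second, all the $S_i$ are smooth $\bbZ$-schemes, and (a) and (b) show that $\bbH$ inverts all the face maps. Hence $\bbH(BG)\simeq\bbH(S)$. Finally, $z_S$ vanishes in $\pi_0\bbH(S)$ by (a), because $z$ is $j$-small.
\end{proof}

\section{Proof of Theorem~\ref{thm:K}}\label{sec:K}

Let $a,b$ be the ranks of $V,W$, so that $n=a-b$. Put $\epsilon_i=1$ for $i\leq a$ and $\epsilon_i=-1$ for $i>a$. By a {\em family} we mean a tuple $f=(f_1,\ldots,f_{a+b})$ of elements of $\Lambda_0$ such that $\sigma(f_i)=f_{\sigma(i)}$ for all $\sigma\in\Sigma$. Families are multiplied componentwise, and we set
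$$\Tr(f):=\sum_i\epsilon_if_i\in\Lambda_0^\Sigma\,.$$
The following lemma rests on the $K$-theoretic form of the Becker--Gottlieb transfer, namely push-forward against the Euler class of the relative tangent bundle.

\begin{lemma}\label{lem:trace}
If $f$ is a family with all $f_i\in I^3$, then $\Tr(f)$ is $3$-small.
\end{lemma}

\begin{proof}
Since the roles of $V$ and $W$ can be exchanged when $b\geq1$, it suffices to treat $z=f_1+\cdots+f_a$. Let $S$ be smooth and quasi-projective over $\bbZ$, with twisted bundles $V,W$. Let $\pi:P\to S$ be the Severi--Brauer scheme of lines in $V$, and $L\subset V_P$ the tautological twisted line bundle. Write $\Sigma_1\subset\Sigma$ for the stabilizer of $1$. Evaluation on $(L,V_P/L,W_P)$ gives a homomorphism $\Lambda^{\Sigma_1}\to K^{(*)}(P)$ extending \eqref{eq:eval}.

For $g\in\Lambda^{\Sigma_1}$ and $i\leq a$, let $g_i$ be the image of $g$ under the transposition $(1\,i)$, and put
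$$\partial g:=\sum_{i\leq a}\frac{g_i}{\prod_{j\leq a,\,j\neq i}(1-t_i/t_j)}\,.$$
We claim that $\partial g\in\Lambda^\Sigma$ and that $\pi_*(g_P)=(\partial g)_S$. Both operations are $\Lambda^\Sigma$-linear, so it is enough to check this on the module generators $t_1^r$, $0\leq r<a$. By Lagrange interpolation, $\partial(t_1^r)$ is $1$ for $r=0$ and is $0$ otherwise. This agrees with $R\pi_*\cO_P=\cO_S$ and $R\pi_*L^r=0$ for $0<r<a$, which proves the claim.

Take $g=f_1\prod_{j=2}^a(1-t_1/t_j)$. Then $z_S=\pi_*(g_P)$ and $g\in\Lambda_0^{\Sigma_1}\cap I^{a+2}$. Let $s_j=t_j/t_1$ for $j\geq2$. After multiplication by a power of the unit $\prod_js_j$, the element $g$ becomes a $\Sigma_1$-invariant polynomial in the $s_j-1$ with no terms of degree $<a+2$. It is therefore an integral combination of products, of total degree $\geq a+2$, of the elementary symmetric functions of $(s_j-1)_{2\leq j\leq a}$ and of $(s_j-1)_{j>a}$. These functions evaluate to the classes $\gamma^r([Q]-\mathrm{rk}\,Q)$, where $Q$ is one of the untwisted bundles $(V_P/L)\otimes L^{-1}$ and $W_P\otimes L^{-1}$. So $g_P$ lies in the step $a+2$ of the $\gamma$-filtration of $K_0(P)$.

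On a noetherian scheme with an ample line bundle, such as $P$, the $\gamma$-filtration is contained in the filtration by codimension of support \cite[V, Thm.~3.9]{FL}. Hence $g_P$ vanishes outside a closed subset $Z$ of codimension $\geq a+2$, and $z_S$ vanishes outside $\pi(Z)$. As $\pi$ has relative dimension $a-1$, the closed set $\pi(Z)$ has codimension $\geq3$.
\end{proof}

We now prove the theorem in three steps. Consider the elements
$$u=\sum_i\epsilon_it_i\,,\qquad \bar u=\sum_i\epsilon_it_i^{-1}\,,\qquad y=n^2-u\bar u$$
of $\Lambda^\Sigma$; the first evaluates to the given class $u$. Let $\overline K$ be the quotient ring $K_0(X)/uK^{(-1)}(X)$, with the filtration $F^j\overline K$ induced from $K_0(X)$. We must show that $N(n,d)=0$ in $\overline K$. Note that $y_X=n^2$ in $\overline K$.

\subsection*{Step 1: codimension two}
On any scheme, the evaluation of $y$ has rank zero and trivial determinant. Indeed, $\End(V)$ and $\End(W)$ have trivial determinant, while $V\otimes W^\vee$ and $W\otimes V^\vee$ are dual to each other. On a regular quasi-projective $\bbZ$-scheme, such a class is supported in codimension $\geq2$. So $y$ is $2$-small, and Proposition~\ref{prop:universal} gives
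\begin{equation}\label{eq:F2}
n^2\in F^2\overline K\,.
\end{equation}

\subsection*{Step 2: codimension three}
Let $f$ be a family with all $f_i\in I^2$, and $\lambda\in\bbZ$. We claim that
\begin{equation}\label{eq:claim}
\Tr(f)\equiv\lambda y \pmod{I^3}\quad\Longrightarrow\quad\lambda n^3\in F^3\overline K\,.
\end{equation}
Consider the family $x_i=u/t_i-n\in I$. We have
$$\Tr(xf)=u\cdot\sum_i\epsilon_if_i/t_i-n\Tr(f)\,,$$
and the sum on the right belongs to $\Lambda_{-1}^\Sigma$. Since $x_if_i\in I^3$, Lemma~\ref{lem:trace} and Proposition~\ref{prop:universal} show that $n\Tr(f)_X\in F^3\overline K$. The same two results apply to the constant family $w=\Tr(f)-\lambda y\in I^3$, whose trace is $nw$. Thus $nw_X\in F^3\overline K$. Subtracting gives $\lambda n y_X\in F^3\overline K$, which is \eqref{eq:claim}.

We apply this to the three families
$$h_i=u/t_i+\bar ut_i-2n\,,\qquad x_i^2\,,\qquad c_i=x_i+\tfrac12\big(x_i^2-\psi(x_i)\big)\,.$$
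Here $\psi$ is the ring endomorphism $t_j\mapsto t_j^2$. It lifts the Frobenius modulo $2$, so $c_i$ has integral coefficients. Substitute $t_j=e^{\xi_j}$ and put
$$p_r=\sum_j\epsilon_j\xi_j^r\,,\qquad \alpha_i=p_1-n\xi_i\,,\qquad \beta_i=p_2-2p_1\xi_i+n\xi_i^2\,,\qquad \delta=np_2-p_1^2\,.$$
Modulo terms of order $\geq3$, we have $y\equiv-\delta$, $x_i\equiv\alpha_i+\beta_i/2$ and $\psi(x_i)\equiv2\alpha_i+2\beta_i$, and also
$$h_i\equiv\beta_i\,,\qquad x_i^2\equiv\alpha_i^2\,,\qquad c_i\equiv(\alpha_i^2-\beta_i)/2\,.$$
In particular, the three families lie in $I^2$. Since $\sum_i\epsilon_i\alpha_i^2=n\delta$ and $\sum_i\epsilon_i\beta_i=2\delta$, we obtain modulo $I^3$
$$\Tr(h)\equiv-2y\,,\qquad\Tr(x^2)\equiv-ny\,,\qquad\Tr(c)\equiv(1-n/2)\,y\quad(n\text{ even})\,.$$
By \eqref{eq:claim}, the first congruence gives $2n^3\in F^3\overline K$. The second, for $n$ odd, and the third, for $4\mid n$, give an odd multiple of $n^3$ in $F^3\overline K$. Therefore
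\begin{equation}\label{eq:F3}
N(n,2)\in F^3\overline K\,.
\end{equation}

\subsection*{Step 3: conclusion}
If $d=0$, then $N(n,d)=n^2$. If $d=2i-1$, then $N(n,d)=(n^2)^i$. If $d=2i+2$ with $i\geq0$, then $N(n,d)=(n^2)^iN(n,2)$. In each case, \eqref{eq:F2}, \eqref{eq:F3} and Lemma~\ref{lem:filtration} give $N(n,d)\in F^{d+1}\overline K=0$. \qed

\section{Proof of Theorem~\ref{thm:main}}

For (i), apply Theorem~\ref{thm:K} to $u=[\cE]$. By Lemma~\ref{lem:action}, both composites of $\iota_A=f_u$ with $g_v$ are equal to $N(n,d)\cdot\id$. For (ii), note that $\ind(A)$ is an integral combination of ranks of twisted bundles. Taking direct sums, we find twisted bundles $V,W$ such that $u=[V]-[W]$ has rank $\ind(A)$. The same argument shows that $f_u$ is an $N(\ind(A),d)$-isogeny. \qed

\begin{remark}\label{rk:approx}
The equality $uv=N(n,d)$ is preserved by pull-back along any morphism of schemes. By noetherian approximation \cite[App.~C]{TT}, every pair $(X,A)$ is pulled back from a scheme of finite type over $\bbZ$, of some dimension $d$. Thus $\iota_A$ is an $N(n,d)$-isogeny for this $d$, even when $X$ has infinite dimension. Since $N(n,d)$ divides a power of $n$, the morphism $\iota_A$ is invertible in $\Hmo_0(k)_R$ whenever $1/n\in R$.
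\end{remark}

\subsection*{Proof of Proposition~\ref{prop:closed}}
We may assume that $d$ is even. Use the notation of \S\ref{sec:K}, with $u=[\cE]$. The class $y_X$ is supported in codimension $\geq2$, and on a smooth quasi-projective variety the filtration by codimension of support is multiplicative. So $y_X^{d/2}$ is a combination of classes $[\cO_x]$ of closed points. The gerbe is trivial over such a point $x$. A line bundle of weight $-1$ over $x$ defines a class $s\in K^{(-1)}(X)$ with $us=n[\cO_x]$. Hence $n^{d+1}=ny_X^{d/2}=0$ in $\overline K$, and Lemma~\ref{lem:action} applies. \qed

\section{Proof of Theorem~\ref{thm:optimal}}\label{sec:optimal}

In this section and the next, $a=n$, $b=0$ and $V=\cE$. For $z\in\Lambda$, define two Laurent polynomials in one variable:
$$z^{\mu}(t)=z(t,1,\ldots,1)\,,\qquad z^\rho(t)=z(1,t,\ldots,t^{n-1})\,.$$
We construct a $d$-dimensional example which has only universal classes, and few relations among them.

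\begin{proposition}\label{prop:generic}
There are a field $\kappa$, an integral smooth affine $\kappa$-scheme $X$ of dimension $d$, and an Azumaya algebra of degree $n$ over $X$ such that:
\begin{itemize}
\item[(i)] the homomorphism $\Lambda^\Sigma\to K^{(*)}(X)$ is surjective;
\item[(ii)] if $z\in\Lambda_0^\Sigma$ and $z_X=0$, then $(t-1)^{d+1}$ divides $z^\mu$ and $z^\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: a test scheme satisfying {\rm(ii)}.} We use Bloch's generic point argument \cite[Appendix to Lecture~1]{BlochLectures}. Let $C$ be a complex elliptic curve with its origin removed. On $C^d\times C^d=(C\times C)^d$, let $L$ be the external product of $d$ copies of $\cO(\Delta)$. Let $\kappa_0$ be the function field of the second factor $C^d$, and $T_0=C^d_{\kappa_0}$.

Suppose that $\varphi\in\bbZ[t^{\pm1}]$ satisfies $\varphi([L])=0$ in $K_0(T_0)$. Then $\varphi([L])$ vanishes on $C^d\times O$ for some dense open $O\subset C^d$. In singular cohomology with complex coefficients, $c_1(\cO(\Delta))$ has square zero and is a nondegenerate tensor in $H^1(C)\otimes H^1(C)$. Therefore $c_1(L)^d$ is a nondegenerate tensor in $H^d(C^d)\otimes H^d(C^d)$. The restriction $H^d(C^d)\to H^d(O)$ is non-zero. Indeed, a non-zero holomorphic form on a smooth projective variety has non-zero class on every dense open subset \cite[3.2.13]{Deligne}. It follows that $c_1(L)^d\neq0$ on $C^d\times O$. Since the Chern character $\varphi(e^{c_1(L)})$ vanishes there, $(t-1)^{d+1}$ divides $\varphi$.

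Let $T=T_0\amalg T_0$. Equip its two components with the algebras $\End(L\oplus\cO^{n-1})$ and $\End(\cO\oplus L\oplus\cdots\oplus L^{n-1})$. Then $T$ satisfies (ii). It is smooth and affine of dimension $d$ over $\kappa_0$, and its tangent bundle is trivial.

\smallskip\noindent
{\it Step 2: an ambient scheme satisfying {\rm(i)}.} We work over $\kappa_0$. Choose $m$ sections which generate the above algebra as an $\cO_T$-module. Let $\Omega$ be the variety of $n^2\times m$ matrices of rank $n^2$, and $B_0=\Omega/\mathrm{PGL}_n$, where $\mathrm{PGL}_n$ is embedded in $\GL_{n^2}$ by conjugation. As in the proof of Proposition~\ref{prop:universal}, $B_0$ is a smooth quasi-projective variety. It carries an Azumaya algebra of degree $n$, and the chosen sections define a morphism $T\to B_0$ along which it pulls back to the given one.

The gerbe of $B_0$ is $[\Omega/\GL_n]$, where $\Omega$ is open in a representation of $\GL_n$, and $\Lambda^\Sigma$ is the representation ring of $\GL_n$. On smooth varieties, equivariant $K_0$ is surjective under restriction to open subsets, and is invariant under torsors for vector bundles \cite{Thomason}. Hence $B_0$ satisfies (i). So does every scheme obtained from $B_0$ by successively passing to open subschemes and to torsors under vector bundles.

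By Jouanolou's device \cite{Jouanolou}, there is such a torsor $B_1\to B_0$ with $B_1$ affine. Let $B_2\to B_1$ be the total space of a vector bundle whose sum with the tangent bundle of $B_1$ is trivial. Then $B_2$ has trivial tangent bundle. Since $T$ is affine, $T\to B_0$ lifts to a closed embedding $T\subset B_3=B_2\times\bbA^l$ for some $l$. Its conormal bundle is stably free. After increasing $l$ it is free, of rank $c$ say.

Lift a basis of the conormal bundle to functions $\phi_1,\ldots,\phi_c$ vanishing on $T$. The morphism $\phi:B_3\to\bbA^c$ is smooth of relative dimension $d$ along $T$, and $T$ is open in $\phi^{-1}(0)$. By inverting a suitable function equal to $1$ on $T$, we obtain an affine open $B\subset B_3$ on which $\phi$ is smooth and $\phi^{-1}(0)=T$.

\smallskip\noindent
{\it Step 3: the generic fiber.} Let $X$ be the generic fiber of $\phi:B\to\bbA^c$. It is integral, smooth and affine of dimension $d$ over $\kappa=\kappa_0(\phi_1,\ldots,\phi_c)$. Being a localization of $B$, it satisfies (i).

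For $0\leq r\leq c$, let $B^r\subset B$ be defined by $\phi_1=\cdots=\phi_r=0$, and let $X^r$ be the generic fiber of $B^r\to\bbA^{c-r}$. Thus $X^0=X$ and $X^c=T$. For $r<c$, localize $\bbA^{c-r}$ at the generic point of the hyperplane $\phi_{r+1}=0$. This turns $B^r$ into a smooth scheme $Y$ over a discrete valuation ring, with generic fiber $X^r$ and closed fiber $i:X^{r+1}\hookrightarrow Y$. If $z_{X^r}=0$, the localization sequence gives $z_Y=i_*z'$ for some $z'\in K_0(X^{r+1})$. The normal bundle of $i$ is trivial of rank one, so $z_{X^{r+1}}=i^*i_*z'=0$. By induction, $z_X=0$ implies $z_T=0$, and (ii) follows from Step 1.
\end{proof}

Let $X=\Spec(k)$ and $A$ be given by Proposition~\ref{prop:generic}. For $w\in\Lambda^\Sigma_{\pm1}$, Euler's identity and symmetry give
\begin{equation}\label{eq:euler}
n\cdot(w^\mu)'(1)=\pm w^\mu(1)\,.
\end{equation}
As $w^\mu(1)$ is the rank of $w_X$, all classes in $K^{(\pm1)}(X)$ have rank divisible by $n$. In particular, $\ind(A)=n$.

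Suppose that $gf=N\cdot\id$; we may assume $N\neq0$. By Lemma~\ref{lem:action} and Proposition~\ref{prop:generic}, there are $u\in\Lambda_1^\Sigma$ and $v\in\Lambda_{-1}^\Sigma$ such that, for $z=uv-N$, both $z^\mu$ and $z^\rho$ are divisible by $(t-1)^{d+1}$. The following three divisibilities together imply that $N(n,d)$ divides $N$.

\subsection*{Divisibility by $n^2$}
We have $N=u^\mu(1)v^\mu(1)$, and both factors are divisible by $n$.

\subsection*{Divisibility by $n^{d+1}$}
Let $p$ be a prime dividing $n$. Write $u^\mu(t)=t^{-m}q(t-1)$ with $m\in\bbZ$ and $q\in\bbZ[s]$. Then $q(0)=u^\mu(1)\neq0$. If $s_j\in\overline{\bbQ}_p$ are the roots of $q$, then \eqref{eq:euler} gives
$$-\sum_j\frac1{s_j}=\frac{q'(0)}{q(0)}=m+\frac1n\,.$$
The right-hand side has valuation $-v_p(n)<0$. So some root $s_0$ satisfies $v_p(s_0)\geq v_p(n)$. The element $t_0=1+s_0$ is a $p$-adic unit, and $z^\mu(t_0)=-N$. Since $z^\mu\in(t-1)^{d+1}\bbZ[t^{\pm1}]$, we get $v_p(N)\geq(d+1)v_p(n)$.

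\subsection*{Divisibility by $2^{d+2}$ when $n$ and $d$ are even}
Let $p$ be a prime dividing $n$, and $\zeta$ a primitive $p$-th root of unity. Multiplication by $\zeta$ permutes the entries of $(1,\zeta,\ldots,\zeta^{n-1})$. Therefore
\begin{equation}\label{eq:zeta}
w^\rho(\zeta)=0\quad\text{for every }w\in\Lambda_1^\Sigma\,.
\end{equation}
Taking $p=2$ gives $z^\rho(-1)=-N$. Since $z$ is symmetric of degree zero, $z^\rho(t)=z^\rho(t^{-1})$. The order of vanishing of $z^\rho$ at $t=1$ is thus even. As $d$ is even, $(t-1)^{d+2}$ divides $z^\rho$, and so $2^{d+2}$ divides $N$. \qed

\section{Proof of Theorem~\ref{thm:stable}}

\subsection*{The lower bound}
In the example of \S\ref{sec:optimal}, a factorization of $N\cdot\id_{U(X)}$ gives an element $z=\sum_ju_jv_j-N$ with $u_j\in\Lambda_1^\Sigma$, $v_j\in\Lambda_{-1}^\Sigma$ and $z_X=0$. Let $p$ and $\zeta$ be as in \eqref{eq:zeta}. Then $N=-z^\rho(\zeta)$, which is divisible by $(\zeta-1)^{d+1}$ in $\bbZ[\zeta]$ by Proposition~\ref{prop:generic}(ii). Hence $v_p(N)\geq(d+1)/(p-1)$.

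\subsection*{The upper bound}
We may assume that $n\geq2$. By Lemma~\ref{lem:action}, it suffices to write $N$ as a sum of products $uv$ with $u\in K^{(1)}(X)$ and $v\in K^{(-1)}(X)$.

Let $\pi:Y\to X$ be the scheme of complete flags in $\cE$. Put $e=\binom n2$ and $r=d+e+1$. Since $X$ is noetherian, $\dim Y<r$. Sending the $t_i$ to the successive quotients of the universal flag extends \eqref{eq:eval} to a homomorphism $\Lambda\to K^{(*)}(Y)$. The ideal $I_0\subset\Lambda_0$ generated by the $t_j/t_1-1$ maps to $F^1K_0(Y)$. So $I_0^r$ maps to zero by Lemma~\ref{lem:filtration}.

Let $J$ be the ideal $\Lambda_1^\Sigma\cdot\Lambda_{-1}$ of $\Lambda_0$, and $Q=\Lambda_0/(J+I_0^r)$. If $N=0$ in $Q$, then $N=\sum_j\pi^*(u_j)\,w_j$ in $K_0(Y)$, with $u_j\in K^{(1)}(X)$ and $w_j\in K^{(-1)}(Y)$. As $\pi_*1=1$, this gives $N=\sum_ju_j\,\pi_*(w_j)$. It remains to bound the characteristic of $Q$.

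Let $\Phi_p$ be the $p$-th cyclotomic polynomial. We claim that
$$\omega=\prod_{p\mid n}\prod_{j=2}^n\Phi_p(t_j/t_1)$$
is nilpotent modulo $J$. Take a homomorphism from $\Lambda_0/J$ to a field, and extend it to $\Lambda$ by $t_1\mapsto1$. The extension annihilates $\Lambda_1^\Sigma$. Consider the indices $i\geq1$ for which the elementary symmetric function $e_i$ has non-zero image; $n$ is one of them. If their greatest common divisor were $1$, some monomial in these $e_i$ and in $e_n^{-1}$ would have degree $1$, which is impossible. So they are all divisible by a prime $p\mid n$. The image of $\prod_j(\tau-t_j)$ is then a polynomial in $\tau^p$ vanishing at $\tau=1$. It is thus divisible by $(\tau-1)\Phi_p(\tau)$, and $\omega$ maps to zero. This proves the claim. Fix $c\geq1$, depending only on $n$, with $\omega^c\in J$.

Since $\omega\equiv\prod_{p\mid n}p^{n-1}$ modulo $I_0$, the ring $Q$ is annihilated by a power of $n$. Fix $p\mid n$ and a primitive $p$-th root of unity $\zeta$. Put $\varpi=\zeta-1$ and $Q'=Q\otimes\bbZ_p[\zeta]$. In $Q'$, the factors of $\omega$ belonging to the other primes are units. Each $\Phi_p(t_j/t_1)$ is, up to a unit, a product of $p-1$ elements of the form $\varpi-x$ with $x\in I_0Q'$. So $\omega^c=0$ gives a relation
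$$\prod_{l=1}^m(\varpi-x_l)=0\,,\qquad x_l\in I_0Q'\,,\qquad m=c(n-1)(p-1)\,.$$
For the ideal $\mathfrak b=\varpi Q'+I_0Q'$, this implies $\mathfrak b^m=I_0\mathfrak b^{m-1}$. By induction, $\mathfrak b^{m-1+r}=I_0^r\mathfrak b^{m-1}=0$. Therefore $p^{\lceil(m+d+e)/(p-1)\rceil}$ vanishes in $Q'$, and hence in $Q\otimes\bbZ_p$. We may thus take $c_n=n^{c(n-1)+e}$. \qed

\section{Proof of Theorem~\ref{thm:converse}}

The ``if'' part is \cite[Thm.~2.1]{TV}; see also Remark~\ref{rk:approx}. Assume that $\iota_A$ is invertible in $\Hmo_0(k)_R$. Restriction of scalars induces an additive functor $\Hmo_0(k)\to\Hmo_0(\bbZ)$, so we may assume that $k=\bbZ$.

Choose a point $x\in X$. If its residue field $\kappa(x)$ has characteristic zero, let $D=\kappa(x)$. Otherwise, let $D$ be a discrete valuation ring of characteristic zero with residue field $\kappa(x)$. In both cases $D$ is flat over $\bbZ$. Let $\cT\subset\perf_\dg(D)$ be the full dg subcategory of complexes whose total cohomology has finite length. For a $D$-scheme $Y$, let $\cR(Y)\subset\cD_{\mathrm{Qcoh}}(Y)$ consist of those $\cM$ such that $R\Gamma(Y,\cP\otimes^\bbL\cM)$ belongs to $\cT$ for every perfect complex $\cP$.

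The next lemma is a variant of a result of Ben-Zvi, Nadler and Preygel \cite[\S3]{BNP}. We include a proof valid in all characteristics. Its first part follows the characterization of pseudo-coherent complexes in \cite{Stacks}.

\begin{lemma}\label{lem:R}
Let $Y_0$ be separated and of finite type over $D$. Then $\cR(Y_0)$ consists of the bounded complexes with coherent cohomology whose support lies in the closed fiber and is proper over $\kappa(x)$.
\end{lemma}

\begin{proof}
Such complexes belong to $\cR(Y_0)$ by the finiteness of coherent cohomology. Conversely, let $\cM\in\cR(Y_0)$. Take an affine open $O\subset Y_0$ and a closed embedding $i:O\hookrightarrow\bbA^l_D$. Let $\Gamma\subset O\times_D\bbP^l_D$ be its graph, and $\overline\Gamma$ the closure of $\Gamma$ in $Y_0\times_D\bbP^l_D$. Since $Y_0$ is separated, $\overline\Gamma\cap(Y_0\times_D\bbA_D^l)=\Gamma$. The sheaf $\cO_\Gamma$ is perfect on $O\times_D\bbP^l_D$. By the extension theorem with supports \cite[5.2.2]{TT}, $\cO_\Gamma\oplus\cO_\Gamma[1]$ extends to a perfect complex $\cP$ supported on $\overline\Gamma$.

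Put $\cN=Rp_{2*}(p_1^*\cM\otimes^\bbL\cP)$. For every $j$, the complex
$$R\Gamma(\bbP^l_D,\cN(j))\simeq R\Gamma\big(Y_0,\cM\otimes^\bbL Rp_{1*}\cP(j)\big)$$
belongs to $\cT$. By Beilinson's resolution of the diagonal, $\cN$ is perfect and supported on the closed fiber. Its restriction to $\bbA_D^l$ is $i_*(\cM|_O)\oplus i_*(\cM|_O)[1]$. Hence $\cM$ is bounded with coherent cohomology, and its support $Z$ lies in the closed fiber.

Suppose that $Z$ is not proper. Then it contains a closed integral affine curve $C$: take a curve which meets $Z$ and passes through a boundary point of a Nagata compactification. By Nakayama's lemma, some sheaf $\mathcal H^j(\cO_C\otimes^\bbL\cM)$ has positive rank on $C$. So $H^j(Y_0,\cO_C\otimes^\bbL\cM)$ has infinite length. On the other hand, there are morphisms $\cP'\to\cO_C$ with $\cP'$ perfect and with cone concentrated in arbitrarily low degrees \cite[Thm.~4.1]{LN}. This group is therefore equal to $H^j(Y_0,\cP'\otimes^\bbL\cM)$ for a suitable $\cP'$, a contradiction.
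\end{proof}

Let $Y=X\times\Spec(D)$. The category $\cD_{\mathrm{Qcoh}}(X)$ has a compact generator \cite{BV}, and its extensions of scalars to $A$ and to $A_Y$ are again compact generators. Since $D$ is flat, derived Morita theory (cf.\ \cite[\S8]{Toen}) identifies the $\perf_\dg(A)$-$D$-bimodules with the complexes $\cM$ of left $A_Y$-modules with quasi-coherent cohomology. Here $\cM$ corresponds to $\cF\mapsto R\Gamma(Y,\cF_Y\otimes^\bbL_{A_Y}\cM)$. The same holds with $\cO_X$ in place of $A$. Thus
$$\mathrm{Hom}(U(X),U(\cT))=K_0\cR(Y)\,,$$
and composition with $\iota_A$ is induced by forgetting the $A_Y$-module structure. We shall construct a homomorphism $\ell:K_0\cR(Y)\to\bbZ$ such that:
\begin{itemize}
\item[(a)] $\ell(\theta)=1$ for some $\theta\in K_0\cR(Y)$;
\item[(b)] $\ell(\theta'\circ\iota_A)\in n\bbZ$ for every $\theta':U(A)\to U(\cT)$.
\end{itemize}
This suffices. Indeed, after tensoring with $R$, the equality $\theta=(\theta\circ\iota_A^{-1})\circ\iota_A$ gives $1\in nR$.

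By \cite[App.~C]{TT}, there is an affine morphism from $X$ to a separated scheme of finite type over $\bbZ$. Let $q:Y\to Y_0$ be its base change to $D$. The complexes pulled back along $q$ generate $\perf(Y)$ as a thick subcategory. Hence $\cM\in\cR(Y)$ if and only if $q_*\cM\in\cR(Y_0)$. Let $\cC$ be the category of quasi-coherent sheaves belonging to $\cR(Y)$. Since $q_*$ is exact and faithful, Lemma~\ref{lem:R} shows that $\cC$ is closed under quasi-coherent quotients, and that $\cR(Y)$ consists of the bounded complexes with cohomology in $\cC$. Moreover $\cC\neq0$, as it contains the skyscraper sheaf at the point $\Spec\kappa(x)\to Y$.

Choose $\cM_0\in\cC$ such that the support of $q_*\cM_0$ has the largest possible dimension. Let $\eta$ be the generic point of a component of that dimension. Put $S=(q_*\cO_Y)_\eta$, and let $j:\Spec(S)\to Y$ be the localization morphism. For every $\cM\in\cC$, either $\eta$ is outside the support of $q_*\cM$ or it is a generic point of it. So $j^*\cM=(q_*\cM)_\eta$ has finite length over $\cO_{Y_0,\eta}$, and a fortiori over $S$. For $\cM\in\cR(Y)$ we can therefore define
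$$\ell([\cM]):=\sum_i(-1)^i\,\mathrm{length}_S\,j^*\mathcal H^i(\cM)\,.$$

To prove (a), choose a simple quotient $\sigma$ of the non-zero $S$-module $j^*\cM_0$. The image $\cM_1$ of $\cM_0\to j_*\sigma$ belongs to $\cC$ and satisfies $j^*\cM_1=\sigma$. So $\theta=[\cM_1]$ has $\ell(\theta)=1$.

To prove (b), consider a $j^*A_Y$-module of finite length over $S$. It has a finite filtration by submodules in which each quotient is annihilated by a maximal ideal $\mathfrak m\subset S$. Such a quotient is a module over a central simple $S/\mathfrak m$-algebra of degree $n$, so its dimension over $S/\mathfrak m$ is divisible by $n$. This proves (b), and with it the theorem. \qed

\end{document}
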